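\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\vC}{\mathcal{C}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\MCT}{\Map^\pm(\vT)}
\newcommand{\Mcpt}{\Map_{\mathrm{cpt}}(\vT)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\title[Curve stabilisers and the Cantor tree]{Curve stabilisers and normal subgroups of the mapping class group of the Cantor tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McLeay proved that every non-trivial normal subgroup of the extended mapping class group of the Cantor tree surface has the extended mapping class group as its automorphism group.  We give a short proof of this theorem.  We show directly that an automorphism permutes the stabilisers of curves, and so acts on the curve graph itself.  No auxiliary complex is needed, and no analysis of minimal supports or of pseudo-Anosov maps.
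\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
The \emph{Cantor tree surface} $\vT$ is the complement of a Cantor set in the sphere.  Its \emph{extended mapping class group} $\MCT$ consists of the isotopy classes of all its homeomorphisms.  This group acts by conjugation on each of its normal subgroups, and our purpose is to give a simpler proof of the following theorem of McLeay \cite[Theorem 1]{McLeay20}.

\begin{main}\label{thm_normal}
For every non-trivial normal subgroup $N$ of $\MCT$, conjugation defines an isomorphism
\[
\MCT \to \Aut N.
\]
\end{main}

The hypothesis $N \neq 1$, which is clearly necessary, is implicit in \cite{McLeay20}.  The theorem covers a large and varied family of groups; see Calegari-Chen \cite{CC22} for their structure.

\subsection*{Curve stabilisers}
Results of this kind are traditionally proved by recovering a curve from the powers of its Dehn twist, but $N$ need not contain any such power.  We recover a curve from its stabiliser instead.  Let $M$ be the group of compactly supported elements of $N$, and for a curve $c$ put
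\[
\Stab(c) = \{ m \in M \mid m(c) = c \}.
\]
We write $\vC(\vT)$ for the \emph{curve graph}, which has a vertex for each curve and an edge for each pair of disjoint curves.

\begin{main}\label{thm_stab}
For every $\alpha \in \Aut N$ there is an automorphism $\alpha_*$ of $\vC(\vT)$ such that
\[
\alpha(\Stab(c)) = \Stab(\alpha_*(c))
\]
for all curves $c$.
\end{main}

The group $\Stab(c)$ has two features that any automorphism must preserve.  It contains the centraliser in $M$ of an element, and it has two non-trivial normal subgroups that commute, one for each side of $c$.  We will see that every subgroup of $M$ with these features fixes a curve.  The same argument shows that $\alpha_*$ preserves disjointness.  Theorem \ref{thm_normal} then follows in a few lines.

\subsection{Earlier work}
Ivanov computed the automorphisms of finite-type mapping class groups by reducing the problem to the rigidity of the curve graph \cite{Ivanov97}.  This rigidity was extended to infinite-type surfaces by Hern\'andez-Morales-Valdez \cite{HMV18} and Bavard-Dowdall-Rafi \cite{BDR20}.  Like McLeay, we take it as our starting point.

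\subsection*{Complexes of regions}
The proof in \cite{McLeay20} follows a method developed for finite-type surfaces by Brendle-Margalit \cite{BM19} and McLeay \cite{McLeay19}.  It singles out pairs of elements of $N$ by a maximality condition.  Nielsen-Thurston normal forms, and free groups generated by powers of their components, are used to show that these pairs determine $n$-holed spheres, where $n$ depends on $N$.  A separate rigidity theorem for the graph of $n$-holed spheres then leads back to $\vC(\vT)$.  None of these steps is needed here.  From Nielsen-Thurston theory we use only that a canonical reduction system is non-empty.

\subsection*{Borrowed ideas}
Detecting compact support by counting conjugates, using infinite products of twists, is due to Bavard-Dowdall-Rafi, who credit a suggestion of de Cornulier \cite[Proposition 4.2]{BDR20}.  McLeay adapted this to show that an element with countably many conjugates in $N$ has a compactly supported square \cite[Proposition 3.1]{McLeay20}.  Our Proposition \ref{prop_compact} uses the same construction, with a short calculation that removes the square, as he expected would be possible.  The injectivity in Theorem \ref{thm_normal} is closely related to work of Lanier-Loving on centres \cite{LL19}.

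Recognising vertex stabilisers by their normal subgroups is a known strategy in other settings.  It appears in Kida's work on measure equivalence \cite{Kida10}, and commuting normal subgroups are used in this way for $\operatorname{Out}(F_n)$ by Horbez-Wade \cite{HW20} and Hensel-Horbez-Wade \cite{HHW19}.  Our main step, Proposition \ref{prop_fix}, is an infinite-type counterpart of Ivanov's result that a group with an infinite reducible normal subgroup is reducible \cite{Ivanov92}.

\subsection{Outline of the paper}
Section \ref{section_curves} lists the standard facts that we use.  In Section \ref{section_elements} we show that $M$ is characteristic in $N$ and give a criterion for a subgroup of $M$ to fix a curve.  Both theorems are proved in Section \ref{section_automorphisms}.

\section{The curves}\label{section_curves}
A \emph{curve} is an isotopy class of essential simple closed curves.  We give $\vT$ a complete hyperbolic metric by gluing isometric pairs of pants, and identify each curve with its geodesic representative.  Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive; otherwise they are equal or disjoint.  \emph{Subsurfaces} are connected and bounded by curves.  Every curve cuts $\vT$ into two subsurfaces, its \emph{sides}, each of which is a closed disc with a Cantor set removed.

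A mapping class is \emph{compactly supported} if some representative is the identity outside a compact set.  Such classes fix every end of $\vT$, and they form a countable normal subgroup $\Mcpt$ of $\MCT$.

\begin{fact}[{\cite{HMV18}, \cite{HMV19}, \cite[Theorems 1.3 and 2.2]{BDR20}}]\label{fact_graph}
The action on curves gives an isomorphism $\MCT \to \Aut \vC(\vT)$.  Moreover, a mapping class that fixes every curve outside some compact set is compactly supported.
\end{fact}

The injectivity here is the Alexander method: on an infinite-type surface, a mapping class fixing every curve is trivial.  The second statement is the Alexander method applied to each complementary component of a large compact subsurface.

\subsection*{Filling and twisting}
The next three facts take place inside a compact subsurface; see \cite{FM12} for background.

\begin{fact}\label{fact_fill}
Let $X$ be a set of at least two pairwise crossing curves, all lying in one compact subsurface.  Then there is a smallest compact subsurface $Z$ containing $X$, and every curve that meets the interior of $Z$ crosses a member of $X$.
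\end{fact}

We say that $X$ \emph{fills} $Z$.  For finite $X$ one obtains $Z$, up to isotopy, by adding the complementary discs to a regular neighbourhood of $X$.  The general case follows because an increasing sequence of subsurfaces of a compact surface is eventually constant.

\begin{fact}\label{fact_distinct}
If $a$ and $c$ are distinct curves then some curve in the interior of a side of $a$ crosses $c$.
\end{fact}

Indeed, $c$ meets the interior of a large compact subsurface of one side of $a$, and this subsurface is filled by curves in its interior.

\begin{fact}[{\cite[Chapter 3]{FM12}}]\label{fact_twist}
The Dehn twist $T_c$ satisfies $i(T_c^k(u),u) = |k|\, i(c,u)^2$ for every curve $u$ and integer $k$.  Also $fT_cf^{-1} = T_{f(c)}^{s}$, where $s = 1$ if $f$ preserves orientation and $s=-1$ otherwise.
\end{fact}

\subsection*{Reduction systems}
For $f \in \Mcpt$, call a curve \emph{periodic} if it is fixed by a non-zero power of $f$.  The \emph{canonical reduction system} $\sigma(f)$ is the set of periodic curves that cross no periodic curve \cite{BLM83}, \cite{HT85}.  It is immediate that the curves of $\sigma(f)$ are pairwise disjoint, that they cross no curve fixed by $f$, and that $\sigma(gfg^{-1}) = g(\sigma(f))$.

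\begin{fact}[{\cite[Lemma 2.6]{BDR20}}]\label{fact_crs}
If $f \in \Mcpt$ is non-trivial then $\sigma(f)$ is non-empty.
\end{fact}

We end with a consequence of planarity.

\begin{lem}\label{lem_planar}
If $g \in \Mcpt$ and $c$ is a curve then $g(c)$ either equals or crosses $c$.  In particular, if $g$ commutes with $f \in \Mcpt$ then $g$ fixes every curve of $\sigma(f)$.
\end{lem}

\begin{proof}
The curves $c$ and $g(c)$ induce the same partition of the ends.  If they were disjoint, the region between them would contain no end and would be an annulus, making them isotopic.  For the second statement, note that $g$ permutes the disjoint curves of $\sigma(f)$.
\end{proof}

\section{Elements and stabilisers}\label{section_elements}
From now on $N$ is a non-trivial normal subgroup of $\MCT$, and $M = N \cap \Mcpt$.  Note that $M$ is countable and normal in $\MCT$.

\begin{prop}\label{prop_compact}
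The group $M$ is non-trivial, and it consists of exactly those elements of $N$ whose conjugacy class in $N$ is countable.  In particular, $M$ is characteristic in $N$.
\end{prop}

\begin{proof}
Fix a non-trivial $f \in N$.  For $t \in \MCT$ define
\[
w(t) = (ftf^{-1})\, t^{-1}\, (f^{-1}tf)\, t^{-1}.
\]
Then $w(t) = f\,(n^{-1}fn)^{-1}$, where $n = tft^{-1} \in N$.  So $w(t) \in N$, and if $f$ has countably many conjugates in $N$ then $w$ takes only countably many values.

We claim that if $f(c) \neq c$ then $w(T_c)$ moves some curve.  Writing $a = f^{-1}(c)$ and $b = f(c)$, we have $w(T_c) = T_b^s T_c^{-1} T_a^s T_c^{-1}$ with $s = \pm 1$.  By Fact \ref{fact_distinct} there is a curve $x$ that crosses $c$ but not $a$.  The curve $u = T_c^{-1}(x)$ also crosses $c$, and $w(T_c)$ sends $T_c^2(u)$ to $T_b^s(u)$.  These two curves have intersection numbers $2\,i(c,u)^2$ and $i(b,u)^2$ with $u$.  Since $\sqrt 2$ is irrational they are distinct, which proves the claim.

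By Fact \ref{fact_graph} the class $f$ does move some curve $c$, and then $w(T_c)$ is a non-trivial element of $M$.  Elements of $M$ have countably many conjugates because $M$ is countable and normal.  It remains to show that if $f \notin M$ then $w$ takes uncountably many values.

In this case $f$ moves curves outside every compact set, by Fact \ref{fact_graph}.  Let $F$ be a homeomorphism representing $f$.  For each $j \in \NN$ in turn, choose a curve $c_j$ moved by $f$, a closed annulus $R_j$ about $c_j$, and a curve $v_j$ moved by $w(T_{c_j})$.  Taking each $c_j$ far enough out, we may arrange that the compact sets
\[
Q_j = F^{-1}(R_j) \cup R_j \cup F(R_j)
\]
leave every compact set, and that $Q_j$ is disjoint from $Q_k$ and $v_k$ for all $k<j$.  For $I \subset \NN$ let $t_I = \prod_{j \in I} T_{c_j}$.  The twist $T_{c_j}$ and its conjugates by $f^{\pm 1}$ are supported in $Q_j$, so
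\[
w(t_I) = \prod_{j \in I} w(T_{c_j}).
\]
If $I \neq J$ and $k$ is the least element of their symmetric difference, then $w(t_J)^{-1}w(t_I)$ sends $v_k$ to $w(T_{c_k})^{\pm 1}(v_k) \neq v_k$.  Hence the uncountably many elements $w(t_I)$ are distinct.
\end{proof}

\subsection*{Elements supported in a side}
If $U$ is a side of a curve $c$, let $M_U$ be the group of elements of $M$ that have a representative compactly supported in the interior of $U$.  Elements of $\Stab(c)$ fix the ends and so cannot exchange the sides of $c$.  Thus $M_U$ is a normal subgroup of $\Stab(c)$.  The homogeneity of $\vT$ enters through the next lemma.

\begin{lem}\label{lem_place}
If a curve $e$ lies in the interior of a side $U$, then $e \in \sigma(m)$ for some non-trivial $m \in M_U$.
\end{lem}

\begin{proof}
By Proposition \ref{prop_compact} and Fact \ref{fact_crs} there are a non-trivial $m_0 \in M$ and a curve $e_0 \in \sigma(m_0)$.  Removing a small neighbourhood of an end from $\vT$ gives a side $U_0$ whose interior contains $e_0$ and the support of $m_0$.  The curves $\partial U$ and $e$ cut $\vT$ into two discs and an annulus, each with a Cantor set removed, and so do $\partial U_0$ and $e_0$.  By the classification of surfaces \cite{Richards63}, some homeomorphism $g$ takes $(U_0,e_0)$ to $(U,e)$.  Set $m = g m_0 g^{-1}$.
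\end{proof}

\begin{lem}\label{lem_unique}
The only curve fixed by $\Stab(c)$ is $c$.
\end{lem}

\begin{proof}
Let $d \neq c$.  By Fact \ref{fact_distinct}, $d$ crosses a curve $e$ in the interior of a side $U$ of $c$.  By Lemma \ref{lem_place} there is $m \in M_U$ with $e \in \sigma(m)$.  This element fixes $c$ and moves $d$.
\end{proof}

\subsection*{Subgroups that fix a curve}
We now come to the main step.  The idea is to take a boundary curve of the subsurface filled by an orbit.  As the orbit grows such curves could run out towards the ends of $\vT$, and the centraliser hypothesis serves to prevent this.

\begin{prop}\label{prop_fix}
Let $H$ be a subgroup of $M$ that contains the centraliser $C_M(f)$ of some $f \in M$.  If a non-trivial normal subgroup $A$ of $H$ fixes a curve $y$, then $H$ fixes a curve that does not cross $y$.
\end{prop}

\begin{proof}
Choose a non-trivial $a \in A$ and a curve $x \in \sigma(a)$.  For $h \in H$ we have $h(x) \in \sigma(hah^{-1})$, and $hah^{-1}$ fixes $y$.  So no curve in the orbit $Hx$ crosses $y$.  If $H$ fixes $x$ we are done, so suppose that it does not.

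Let $S_0$ be a compact subsurface containing $x$, $y$ and the support of $f$, and let $S$ be a compact subsurface containing $S_0$ in its interior.  Each boundary curve $e$ of $S$ lies in the interior of a side $U$ complementary to $S_0$, and $M_U \subset C_M(f) \subset H$.  By Lemma \ref{lem_place} there is therefore some $m_e \in H$ with $e \in \sigma(m_e)$.  Write the countable group $H$ as a union of finitely generated subgroups $H_1 \subset H_2 \subset \cdots$, where $H_1$ moves $x$ and contains the finitely many elements $m_e$.

The generators of $H_n$ are compactly supported, so the orbit $H_n x$ lies in a compact subsurface.  Its curves cross pairwise by Lemma \ref{lem_planar}.  By Fact \ref{fact_fill} it fills a compact subsurface $Z_n$, whose interior contains $x$ and misses $y$.  As $S$ is connected and contains both $x$ and $y$, it meets some boundary curve $z_n$ of $Z_n$.  This curve does not cross $y$.

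The group $H_n$ permutes the boundary curves of $Z_n$, so it fixes $z_n$ by Lemma \ref{lem_planar}.  In particular every $m_e$ fixes $z_n$.  Hence $z_n$ crosses no boundary curve $e$ of $S$, and so $z_n \subset S$.  Since $Z_1 \subset Z_2 \subset \cdots$, no two of the curves $z_n$ cross.  A set of disjoint curves in the compact surface $S$ is finite, so a single curve $z$ equals $z_n$ for infinitely many $n$.  This curve is fixed by $H$.
\end{proof}

\section{Automorphisms}\label{section_automorphisms}
We apply Proposition \ref{prop_fix} twice, first to define $\alpha_*$ on vertices and then to see that it preserves edges.

\begin{proof}[Proof of Theorem \ref{thm_stab}]
By Proposition \ref{prop_compact} we have $\alpha(M) = M$.  Let $c$ be a curve with sides $U$ and $V$, and put
\[
H = \alpha(\Stab(c)), \qquad A = \alpha(M_U), \qquad B = \alpha(M_V).
\]
Then $A$ and $B$ are commuting normal subgroups of $H$, and they are non-trivial by Lemma \ref{lem_place}.  As $c$ lies in the interior of some side, the same lemma gives $f \in M$ with $c \in \sigma(f)$.  By Lemma \ref{lem_planar} we have $C_M(f) \subset \Stab(c)$, and so $C_M(\alpha(f)) \subset H$.

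Choose a non-trivial $b \in B$ and a curve $y \in \sigma(b)$.  Since $A$ commutes with $b$, it fixes $y$.  By Proposition \ref{prop_fix} there is a curve $c'$ with $H \subset \Stab(c')$.  The same argument applied to $\alpha^{-1}$ and $c'$ gives a curve $c''$ with
\[
\Stab(c) \subset \alpha^{-1}(\Stab(c')) \subset \Stab(c'').
\]
Lemma \ref{lem_unique} forces $c'' = c$.  Hence $H = \Stab(c')$, and $c'$ is the only curve fixed by $H$.  Setting $\alpha_*(c) = c'$ defines a permutation of the curves, with inverse $(\alpha^{-1})_*$.

Now let $d$ be disjoint from $c$, and name the sides so that $d \subset V$.  Then $M_U \subset \Stab(d)$, so $A$ fixes $\alpha_*(d)$.  By Proposition \ref{prop_fix} the group $H$ fixes a curve that does not cross $\alpha_*(d)$, and this curve can only be $\alpha_*(c)$.  Thus $\alpha_*$ preserves disjointness.  The same holds for its inverse, so $\alpha_* \in \Aut \vC(\vT)$.
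\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_normal}]
Since $M$ is normal, $g \Stab(c) g^{-1} = \Stab(g(c))$ for every $g \in \MCT$ and every curve $c$.  If $g$ centralises $N$, it follows from Lemma \ref{lem_unique} that $g$ fixes every curve, and so $g = 1$.  This proves injectivity.

For surjectivity, let $\alpha \in \Aut N$.  By Theorem \ref{thm_stab} and Fact \ref{fact_graph}, the map $\alpha_*$ is induced by some $g \in \MCT$.  After composing $\alpha$ with conjugation by $g^{-1}$, we may assume that $\alpha$ preserves $\Stab(c)$ for every curve $c$.  For $n \in N$ we then have
\[
\Stab(n(c)) = \alpha\big(n \Stab(c)\, n^{-1}\big) = \alpha(n) \Stab(c)\, \alpha(n)^{-1} = \Stab\big(\alpha(n)(c)\big).
\]
By Lemma \ref{lem_unique} the classes $n$ and $\alpha(n)$ agree on every curve, so $\alpha(n) = n$.
\end{proof}

\end{document}
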